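\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{{\bf Proof }}{{\vskip 0.1cm \hfill$\Box$}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{{\cal F}}
\newcommand{\HH}{{\cal H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\noindent
{\Large\bf On path-by-path solutions of the skew Brownian equation}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We show that path-by-path uniqueness in the sense of Davie fails for the equation $Y=x+W+\beta L(Y)$ of skew Brownian motion, for every $0<|\beta|\le 1$ and every starting point. Almost surely there is a continuum of solutions. We identify the closure of the set of solutions, and it depends on $\beta$ only through its sign. The same holds for all $|\beta|$ slightly larger than one, where by the theorem of Harrison and Shepp there is no weak solution. For $|\beta|>12$ there is no solution of any kind.}\\

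\noindent
{Mathematics Subject Classification (2020): primary: 60H10, 60H50, 60J55; secondary: 60J65, 40E05.}\\

\noindent
{Key words: Skew Brownian motion, local time, path-by-path uniqueness, anticipating solution, regularization by noise, transfer operator.}

\section{Introduction}\label{one}
Let $W$ be a standard Brownian motion, $x\in\mathbb{R}$ and $\beta\neq0$. The subject of this paper is the equation
\begin{equation}\label{skew}
Y_t=x+W_t+\beta L_t(Y),\qquad t\ge0,
\end{equation}
where
\begin{equation}\label{loc}
L_t(Y):=\lim_{\varepsilon\downarrow0}L^\varepsilon_t(Y),\qquad
L^\varepsilon_t(Y):=\frac1{2\varepsilon}\int_0^t1_{(-\varepsilon,\varepsilon)}(Y_s)\,ds.
\end{equation}
It describes Brownian motion with drift $\beta\delta_0$. Harrison and Shepp \cite{hs} proved that (\ref{skew}) has a pathwise unique strong solution, the skew Brownian motion, if $|\beta|\le1$, and that it has no weak solution if $|\beta|>1$. Both statements concern processes adapted to a filtration in which $W$ is a Brownian motion. However, (\ref{skew}) contains no stochastic integral, so it makes sense for a single path of $W$. By a {\it solution} we shall mean any continuous function $Y$ for which the limit (\ref{loc}) exists and (\ref{skew}) holds at all times. {\it Path-by-path uniqueness} means that almost every Brownian path admits at most one solution.

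Davie \cite{da} proved path-by-path uniqueness for bounded measurable drifts. His theorem was extended to the Krylov--R\"ockner class by Anzeletti, L\^e and Ling \cite{all}. For fractional noise see \cite{cg,art,blm}; if the Hurst index is small, the theory covers Dirac drifts. In the negative direction, Shaposhnikov and Wresch \cite{sw} in dimension $d\ge2$, and Anzeletti \cite{an} in dimension one, answered a question from \cite{fl,al} by constructing equations with path-by-path solutions that are not weak solutions. Their drifts are assembled for this purpose from those of Bessel processes and bridges. These results leave open whether Davie's theorem extends to (\ref{skew}), whose drift is critical for Brownian scaling.

The work closest to ours is that of Burdzy and Kaspi \cite{bk}, continued in \cite{awy}. For $0<|\beta|<1$ they found random exceptional points of space-time at which the flow of strong solutions bifurcates. A fixed point is almost surely not exceptional. They also state, for solutions in the above sense, that there is no point from which four solutions start \cite[Theorem 1.5(ii)]{bk}. We shall see that this statement cannot hold in that generality (Remark \ref{bkrem}).

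We find two phenomena. First, path-by-path uniqueness fails for every $0<|\beta|\le1$ and every $x$. If $\beta>0$, any solution has the form $x+W+A$, where $A$ is nondecreasing and grows only at the zeros of the solution. We prove that almost surely {\it every} path of this form is a locally uniform limit of solutions (Theorem \ref{main}). For instance, each of these equations has solutions arbitrarily close to Brownian motion, and others arbitrarily close to reflected Brownian motion. Second, the Harrison--Shepp threshold is not the threshold for path-by-path existence. There is $\beta_0>1$ such that the same conclusion holds for $1<|\beta|\le\beta_0$, whereas no solution exists for $|\beta|>12$ (Theorem \ref{beyond}). We do not determine what happens for $\beta_0<|\beta|\le12$. In Section \ref{33} the non-uniqueness is carried over to equations with countably many interfaces.

The solutions are built from countably many pieces of strong solutions. We cut a skew Brownian motion of skewness $\gamma$ into short blocks and try another skewness on an initial part of each block. By the coalescence theorem of Barlow, Burdzy, Kaspi and Mandelbaum \cite{bbkm}, the new path often rejoins the old one before the block ends. We keep the change only in this case, and this is the step that looks into the future. Repeating it at all scales converts the whole drift to the new skewness, while the path hardly moves. The difficulty is to compute (\ref{loc}) for the limit, to which stochastic calculus does not apply. We show that the Mellin transform of its occupation measure solves a linear equation in $L^2$ of Wiener space, and then apply the Wiener--Ikehara theorem. This use of a Mellin transform, and of a non-lattice condition in Section \ref{32}, is familiar from the study of the Minkowski content of self-similar sets \cite{lf}.

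\section{Construction and basic properties of anticipating solutions}\label{two}
In this section we construct solutions on a random interval determined by a strong solution of a different skewness. {\bf Throughout this section $x=0$ and $\beta>0$.} We work on the canonical Wiener space with its augmented filtration $(\F_t)$, so that random variables are functionals of $W$. Besides stochastic calculus and excursion theory as in \cite{ry}, we use three known results.
\begin{itemize}
\item[(A)] \cite{hs} For $\beta=\theta\in(0,1]$ and any starting point, (\ref{skew}) has a pathwise unique strong solution. Its modulus is a reflected Brownian motion, and its excursions from zero are independently positive with probability $(1+\theta)/2$. In particular its local time is unbounded and the support of the local time is the zero set.
\item[(B)] \cite{bbkm} Two such solutions with the same $\theta$, the same Brownian motion and different starting points a.s.\ meet in finite time. (For $\theta=1$ this is clear from Skorokhod's formula.)
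\item[(C)] (Wiener--Ikehara, see \cite[Chapter III]{ko}) Let $\alpha$ be nondecreasing and right continuous with $\alpha(0)=0$. Suppose that $f(z)=\int_0^\infty e^{-(1+z)u}d\alpha(u)$ converges for $\re z>0$ and that $f(z)-\lambda/z$ extends continuously to $\re z\ge0$. Then $e^{-u}\alpha(u)\to\lambda$ as $u\to\infty$.
\end{itemize}
We call $Y-W$ the {\it drift} of a path $Y$. For $\theta\in(0,1]$ let $X^\theta$ be the strong solution from zero, and put
$$
T^\theta:=\inf\{t\,|\,\theta L_t(X^\theta)=1\},\qquad \HH_\theta:=L^2(\F_{T^\theta},\PP;\mathbb{C}).
$$
Then $T^\theta<\infty$ and $W_{T^\theta}=-1$ a.s. The $L^2$-norm is denoted by $\|\cdot\|$.

A {\it block of type $\theta$} is an $\F_{T^\theta}$-measurable random continuous path on $[0,T^\theta]$ whose drift is nondecreasing and goes from $0$ to $1$. It begins and ends at zero, and it need not be adapted. The restriction of $X^\theta$ is a block, again denoted by $X^\theta$. With the essential supremum of the uniform distance, the blocks of type $\theta$ form a complete metric space of diameter at most one.

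A {\it scheme} is a finite sequence $\sigma$ of {\it letters} $(r_j,\theta_j)$, $1\le j\le N$, with lengths $r_j>0$ and types $\theta_j\in(0,1]$. Put $S_0:=0$ and
$$
W^j_t:=r_j^{-1}\big(W_{S_{j-1}+r_j^2t}-W_{S_{j-1}}\big),\qquad S_j:=S_{j-1}+r_j^2\,T^{\theta_j}(W^j),\qquad S^\sigma:=S_N.
$$
The $S_j$ are stopping times and $W^j$ is a Brownian motion independent of $\F_{S_{j-1}}$. For $f_j\in\HH_{\theta_j}$ the variable $f_j(W^j)$ is $\F_{S_j}$-measurable, so these variables are independent. Hence, if $\sum r_j\le1$, $\max r_j\le 1/M$ and $\re z\ge0$,
\begin{equation}\label{indep}
\Big\|\sum_j r_j^{1+z}\big(f_j(W^j)-\EE f_j\big)\Big\|\le M^{-1/2}\max_j\|f_j\|.
\end{equation}
To {\it insert} blocks $Y_j$ of types $\theta_j$ into $\sigma$ means to form the path
$$
t\mapsto r_j\,Y_j(W^j)\big((t-S_{j-1})/r_j^2\big),\qquad S_{j-1}\le t\le S_j,\quad 1\le j\le N.
$$
Its drift is nondecreasing and grows by $r_j$ on $[S_{j-1},S_j]$. The increment of its $L^\varepsilon$ over this interval is $r_j$ times the total $L^{\varepsilon/r_j}$ of $Y_j(W^j)$. By the same scaling, inserting blocks that solve (\ref{skew}) gives a solution on $[0,S^\sigma]$.

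Inserting the blocks $X^{\theta_j}$ gives an adapted process $X^\sigma$, a variably skewed Brownian motion in the sense of \cite{bbkm0}. Its modulus is a reflected Brownian motion up to $S^\sigma$, and $L_{S^\sigma}(X^\sigma)=\sum r_j/\theta_j$. By pathwise uniqueness, $X^\sigma$ and $S^\sigma$ do not change when a letter is subdivided into letters of the same type.

Suppose that $\sum r_j=1$ and $\gamma\in(0,1]$. We call $G\in\F_{T^\gamma}$ an {\it exchange event} for $(\gamma,\sigma)$ if $G\subset\{S^\sigma=T^\gamma\le K\}$ for some constant $K$. The traces of $\F_{S^\sigma}$ and $\F_{T^\gamma}$ on $G$ agree. Therefore a block of type $\gamma$ remains a block of type $\gamma$ if it is replaced, on $G$, by the result of inserting blocks into $\sigma$.
\begin{lem}\label{exchange}
Let $\gamma,\theta\in(0,1]$. There is $r\in\{2^{-m}\,|\,m\ge1\}$ such that, with $\sigma=((r,\theta),(1-r,\gamma))$, there is an exchange event $G$ for $(\gamma,\sigma)$ with $\PP(G)\ge\frac12$. In particular
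\begin{equation}\label{gap}
\|1-r1_G\|\le1-r/4.
\end{equation}
\end{lem}
\begin{proof}
For $r>0$ follow $X^\theta$ until its drift equals $r$, and continue forever with skewness $\gamma$. By (B) and the strong Markov property, this process meets $X^\gamma$ at or after the switch, and from then on the two coincide. Let $a_r$ be their common drift at the first such meeting. By scaling $a_r$ has the law of $ra_1$, so $\PP(a_r<1)>\frac12$ for small $r$. On $\{a_r<1\}$ both drifts reach $1$ at the same time. Hence $G=\{S^\sigma=T^\gamma\le K\}$ works for large $K$. Finally $\|1-r1_G\|^2=1-(2r-r^2)\PP(G)\le1-r/2$.
\end{proof}\\ \\
For a path $Y$ on $[0,T]$ and $\re z>0$ let
$$
Z_z(Y):=\frac12\int_0^T|Y_t|^{z-1}dt.
$$
This converges absolutely for all such $z$ if $L_T(Y)$ exists and is finite. For a path obtained by insertion it equals $\sum_jr_j^{1+z}Z_z(Y_j(W^j))$. We call a Banach space valued function on $\{\re z>0\}$ {\it regular} if it extends holomorphically to an open set containing $\{\re z\ge0\}$. Put
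$$
\kappa_z(y):=\sgn(y)\frac{1-|y|^z}{z},\qquad \kappa_0(y):=-\sgn(y)\log|y|,\qquad \kappa_z(0):=0.
$$
\begin{lem}\label{ito}
For every scheme $\sigma$ and $\re z>0$, a.s.
\begin{equation}\label{mellin}
Z_z(X^\sigma)=\frac1z\sum_j\frac{r_j}{\theta_j}+\int_0^{S^\sigma}\kappa_z(X^\sigma_t)\,dW_t.
\end{equation}
If $S^\sigma$ is bounded on an event $G$, then $1_G$ times the stochastic integral is a regular function with values in $L^2(\PP)$.
\end{lem}
\begin{proof}
Write $X=X^\sigma$ and $S=S^\sigma$. The function $|y|^{1+z}/(z(1+z))$ has an absolutely continuous derivative that vanishes at zero, and the drift of $X$ grows only at zeros of $X$. Since $X_0=X_S=0$, the It\^o--Tanaka formula gives $Z_z(X)=-z^{-1}\int_0^S\sgn(X)|X|^zdW$. Tanaka's formula gives $L_S(X)=-\int_0^S\sgn(X)dW$. Together they yield (\ref{mellin}).

If $S\le K$ on $G$, the integral may be stopped at $S\wedge K$. The expected occupation measure of $|X|$ up to that time has a bounded density with Gaussian tails. The map $z\mapsto\kappa_z$ is holomorphic from $\{\re z>-\frac12\}$ into $L^2$ of this measure, and It\^o's isometry proves the second assertion.
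\end{proof}
\begin{lem}\label{tauber}
Let $Y^n$ be blocks of type $\theta$ that converge to a block $Y$, and let $\lambda>0$. Suppose that for each $z$ with $\re z>0$ the integrals $Z_z(Y^n)$ converge absolutely a.s., and that $Z_z(Y^n)-Z_z(X^\theta)\to D_z$ in $\HH_\theta$. Suppose further that $D_z-(\lambda-1/\theta)/z$ is regular. Then $Z_z(Y)-Z_z(X^\theta)=D_z$, and $L_{T^\theta}(Y)=\lambda$ a.s.
\end{lem}
\begin{proof}
Write $T=T^\theta$. Fix $z$ and $0<s<\min(1,\re z)$. Along a subsequence $Z_s(Y^n)$ and $Z_z(Y^n)$ converge a.s. By Fatou's lemma $Z_s(Y)<\infty$, so the zero set of $Y$ is Lebesgue null. The times at which $|Y^n|<\delta$ contribute at most $\delta^{\re z-s}Z_s(Y^n)$ to $Z_z(Y^n)$, and likewise for $Y$. Together with uniform convergence this gives $Z_z(Y^n)\to Z_z(Y)$ along the subsequence, which is the first assertion. Since $s$ can be arbitrarily small, $z\mapsto Z_z(Y)$ is a.s.\ holomorphic on $\{\re z>0\}$.

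By Lemma \ref{ito}, $1_{\{T\le K\}}(Z_z(Y)-\lambda/z)$ is regular for every $K$. Around any point of the imaginary axis it has a power series whose coefficients satisfy $\sum\|c_n\|\rho^n<\infty$ for some $\rho>0$. Thus a.s.\ the series converges on the whole disc of radius $\rho$. On $\{T\le K\}$ it agrees with $Z_z(Y)-\lambda/z$ at the rational points of the right half disc, hence on all of this half disc. Countably many discs cover the axis. Letting $K\to\infty$, we see that a.s.\ $Z_z(Y)-\lambda/z$ extends continuously to $\re z\ge0$.

Now fix such a path and apply (C) to
$$
\alpha(u):=\frac12\int_0^T|Y_t|^{-2}1_{\{e^{-u}\le|Y_t|<1\}}\,dt.
$$
The corresponding $f(z)$ differs from $Z_z(Y)$ by an entire function, so $\alpha(u)\sim\lambda e^u$. With $\varepsilon=e^{-u}$,
$$
L^\varepsilon_T(Y)=e^u\int_{(u,\infty)}e^{-2v}d\alpha(v)=-e^{-u}\alpha(u)+2e^u\int_u^\infty e^{-2v}\alpha(v)\,dv\longrightarrow\lambda.
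$$
\end{proof}
\begin{defn}\label{filling}
A block $Y$ of type $\theta$ is a $\beta$-filling if it a.s.\ solves (\ref{skew}) on $[0,T^\theta]$ and
$$
Z_z(Y)-Z_z(X^\theta)-\frac1z\Big(\frac1\beta-\frac1\theta\Big)
$$
is a regular function with values in $\HH_\theta$.
\end{defn}
We will work under the following condition:
\begin{itemize}
\item[(H$_\beta$)] There is a $\beta$-filling of at least one type.
\end{itemize}
It holds for every $\beta\in(0,1]$, since $X^\beta$ is then a $\beta$-filling of type $\beta$.
\begin{prop}\label{transfer}
Under (H$_\beta$) there is a $\beta$-filling of every type $\gamma\in(0,1]$.
\end{prop}
\begin{proof}
Let $V$ be a $\beta$-filling of type $\theta$, and take $r$ and $G$ from Lemma \ref{exchange}. Let $M$ be a power of two with $2M^{-1/2}\le r/8$. Let $\sigma$ consist of $M$ letters $(1/M,\gamma)$. Let $\sigma'$ consist of $(r,\theta)$ followed by $(1-r)M$ letters $(1/M,\gamma)$. Denote their Brownian motions by $W^j$ and $W'^j$.

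For a block $Y$ of type $\gamma$ define a new block $\Phi Y$ as follows. Off $G$, insert $Y$ into every letter of $\sigma$. On $G$, insert $V$ into the first letter of $\sigma'$ and $Y$ into all the others. The map $\Phi$ contracts distances by the factor $1/M$. Hence $Y^n:=\Phi^nX^\gamma$ converges to a fixed point $Y$.

For $f\in\HH_\gamma$ put
$$
Q_zf:=M^{-1-z}\Big(1_{G^c}\sum_{j\ge1}f(W^j)+1_G\sum_{j\ge2}f(W'^j)\Big).
$$
This is an entire family of bounded operators on $\HH_\gamma$ with $Q_z1=M^{-z}(1-r1_G)$. Splitting $f$ into its mean and its centered part, we get from (\ref{gap}) and (\ref{indep})
$$
\|Q_z\|\le1-r/4+2M^{-1/2}\le1-r/8,\qquad\re z\ge0.
$$
So $(I-Q_z)^{-1}$ is regular. Next let
\begin{eqnarray*}
\Delta_z&:=&Z_z(\Phi X^\gamma)-Z_z(X^\gamma)\\
&=&1_G\Big(Z_z(X^{\sigma'})-Z_z(X^\gamma)+r^{1+z}\big(Z_z(V)-Z_z(X^\theta)\big)(W'^1)\Big),
\end{eqnarray*}
and $b:=1/\beta-1/\gamma$. By Lemma \ref{ito} and Definition \ref{filling}, $\Delta_z-br1_G/z$ is regular. The differences $D^n_z:=Z_z(Y^n)-Z_z(X^\gamma)$ satisfy $D^0_z=0$ and $D^{n+1}_z=Q_zD^n_z+\Delta_z$. They therefore converge to $D_z:=(I-Q_z)^{-1}\Delta_z$, and
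$$
(I-Q_z)\Big(D_z-\frac bz\Big)=\Big(\Delta_z-\frac{br1_G}z\Big)-b\,\frac{1-M^{-z}}z\,(1-r1_G)
$$
is regular. Thus $D_z-b/z$ is regular. Lemma \ref{tauber} gives the regularity required in Definition \ref{filling}, and $\beta L_{T^\gamma}(Y)=1$ a.s.

It remains to verify (\ref{skew}) at intermediate times. Let $A$ be the drift of $Y$. Since $Y=\Phi^nY$, the path $Y$ is a finite concatenation of rescaled copies of $V$ and of copies of $Y$ rescaled by $M^{-n}$. Each copy is evaluated at a member of a fixed finite family of Brownian motions. So a.s.\ all copies of $V$ are solutions, and the identity just proved holds for all copies of $Y$. Hence $\beta L^\varepsilon_t(Y)\to A_t$ at every $t$ that is not interior to a copy of $Y$. On such a copy $A$ grows by $M^{-n}$. As $A$ and $L^\varepsilon(Y)$ are nondecreasing,
$$
\limsup_{\varepsilon\downarrow0}|\beta L_t^\varepsilon(Y)-A_t|\le M^{-n}\qquad\mbox{for all }t\le T^\gamma.
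$$
Now let $n\to\infty$.
\end{proof}

\section{Non-uniqueness, large skewness and equations with several interfaces}\label{three}
We first describe the set of solutions under (H$_\beta$). Then we show that (H$_\beta$) holds beyond $\beta=1$. The starting point $x$ is again arbitrary.

\subsection{Density of solutions and non-uniqueness}\label{31}
Let ${\cal R}_+$ be the random set of all paths $Y=x+W+A$ on $[0,\infty)$ such that $A$ is continuous and nondecreasing, $A_0=0$, and $A$ is locally constant on $\{Y\ne0\}$. Define ${\cal R}_-$ in the same way with $A$ nonincreasing. Both sets are closed under locally uniform convergence, and neither depends on $\beta$.
\begin{lem}\label{twosol}
Let $x=0$, assume (H$_\beta$) and let $\gamma\in(0,1]$. There is $G\in\F_{T^\gamma}$ with $\PP(G)\ge\frac12$ on which a.s.\ (\ref{skew}) has two different solutions on $[0,T^\gamma]$ that end at zero.
\end{lem}
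\begin{proof}
Take $\sigma$ and $G$ from Lemma \ref{exchange} with $\theta=\gamma/2$. On $G$ the paths $X^\gamma$ and $X^\sigma$ are defined on the same interval, and they differ because their total local times differ. Subdivide the letters of $((1,\gamma))$ and of $\sigma$ into $n$ equal parts and insert the fillings of Proposition \ref{transfer}. This gives solutions that end at zero and lie within $1/n$ of $X^\gamma$ and of $X^\sigma$ respectively. On $G$ they differ for large $n$.
\end{proof}
\begin{theo}\label{main}
Let $x\in\mathbb{R}$ and $0<|\beta|\le1$, or more generally let (H$_{|\beta|}$) hold. Then almost surely:
\begin{itemize}
\item[(i)] The closure of the set of solutions of (\ref{skew}) for locally uniform convergence is ${\cal R}_+$ if $\beta>0$, and ${\cal R}_-$ if $\beta<0$.
\item[(ii)] The set of solutions has the cardinality of the continuum.
\item[(iii)] If $x=0$ and $\beta>0$, then for every $t>0$ the values $Y_t$ of the solutions form a dense subset of the nondegenerate interval $[W_t,\,W_t-\min_{s\le t}W_s]$.
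\end{itemize}
In particular, path-by-path uniqueness fails.
\end{theo}
\begin{proof}
By symmetry we may take $\beta>0$. Every solution then lies in ${\cal R}_+$. Every path in ${\cal R}_+$ equals $x+W$ until $x+W$ hits zero, so by the strong Markov property we may take $x=0$.

(i) Fix a $\beta$-filling of each type in $\Theta:=\{2^{-n}\,|\,n\ge0\}$. There are countably many schemes $\sigma$ with rational lengths and types in $\Theta$, including the empty one. So outside one null set the following hold for all of them. Inserting the fillings gives a solution on $[0,S^\sigma]$. For $\gamma\in\Theta$, the drift $B^\gamma$ of the strong solution of skewness $\gamma$ started from zero at time $S^\sigma$ has the zero set of that solution as its support. An appended letter $(a,\gamma)$ with rational $a$ ends when $B^\gamma$ reaches $a$. Finally $B^\gamma_t\to0$ for every $t$ as $\gamma\to0$ in $\Theta$, because $\EE B^\gamma_{S^\sigma+t}=\gamma\sqrt{2t/\pi}$ is summable over $\Theta$. Fix a path of $W$ with these properties that is unbounded above and below. The rest of the argument is deterministic.

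Let $Y=W+A\in{\cal R}_+$. We may assume $A_\infty=\infty$: after any given time, keep $A$ constant until the next zero and reflect from then on. Fix a rational $h>0$. Put $\tau_k:=\inf\{t\,|\,A_t=kh\}$ for $k\ge0$ and $\tau_{-1}=\tau_{-2}:=0$. Then $W_{\tau_k}=-kh$ for $k\ge0$, and $\tau_k\to\infty$. We construct schemes $\sigma_k$ of total length $kh$, each extending the previous one, whose end times $s_k$ satisfy
\begin{equation}\label{track}
\tau_{k-2}\le s_k\le\tau_k.
\end{equation}
Start with the empty scheme, and suppose that $\sigma_k$ is given. A letter of type $1$ that brings the total length to $(k+1)h$ ends at the next visit of $W$ to $-(k+1)h$. So it ends no later than $\tau_{k+1}$ if it starts before $\tau_{k+1}$. If $s_k\ge\tau_{k-1}$, it therefore suffices to append $(h,1)$.

If $s_k<\tau_{k-1}$, choose $\gamma\in\Theta$ so small that the strong solution $U_t=W_t+kh+B^\gamma_t$ started at time $s_k$ has $B^\gamma_{\tau_{k+1}}<h$. Then $U_{\tau_{k-1}}>0>U_{\tau_{k+1}}$, so $U$ has a zero strictly between these times. Hence there is a rational $a$ with $B^\gamma_{\tau_{k-1}}<a<B^\gamma_{\tau_{k+1}}$. Append $(a,\gamma)$, which ends in $(\tau_{k-1},\tau_{k+1})$, and then $(h-a,1)$. In both cases (\ref{track}) holds for $k+1$.

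Inserting the fillings into all these letters gives a solution on $[0,\infty)$. On $[s_k,s_{k+1}]$ its drift lies in $[kh,(k+1)h]$, while $A$ lies in $[(k-2)h,(k+1)h]$ by (\ref{track}). So this solution is within $3h$ of $Y$.

(ii) Consider an infinite sequence of letters $(1,1)$. The event of Lemma \ref{twosol} occurs independently for each $W^j$, hence for infinitely many $j$. On each of the corresponding intervals we may choose freely between two solutions, and on the others we use a filling.

(iii) For $W+A\in{\cal R}_+$ we have $A=-W$ on the support of $dA$, so $0\le A_t\le m_t:=-\min_{s\le t}W_s$. Conversely $W+m\wedge a\in{\cal R}_+$ for every $a\ge0$. Now apply (i).
\end{proof}
\begin{rem}\label{bkrem}
Theorem 1.5(ii) of \cite{bk} asserts that there is no point from which four distinct solutions start. According to the paragraph preceding it, solutions are understood for a fixed Brownian path, with the local time (\ref{loc}). Theorem \ref{main} shows that the assertion has to be restricted to a narrower class of solutions. The point is that pathwise uniqueness does not prevent an anticipating solution from leaving the strong solution or from crossing it. Our theorem is not in conflict with the results of \cite{bk} on the flow obtained from strong solutions by monotone limits.
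\end{rem}
\begin{rem}\label{robust}
The non-uniqueness does not come from the particular kernel in (\ref{loc}). If $Y$ is a solution and $\varphi$ is an even Schwartz function with integral one, then by dominated convergence
$$
\int_0^t\varepsilon^{-1}\varphi(Y_s/\varepsilon)\,ds=-\int_0^\infty2y\varphi'(y)L_t^{\varepsilon y}(Y)\,dy\longrightarrow L_t(Y).
$$
So every solution is also a solution when $\delta_0$ is defined, for example, through the heat kernel.
\end{rem}

\subsection{Existence and non-existence for $|\beta|>1$}\label{32}
To reach $\beta>1$ we need a path that spends less time near zero, per unit of drift, than reflected Brownian motion $X^1$. The idea is to allow a negative excursion when $X^1$ is about to linger close to zero. The next lemma shows that this saves occupation time with a sufficiently large probability.
\begin{lem}\label{gain}
There are constants $c,C>0$ with the following property. Let $M=2^J\ge4$, $\sigma=((\frac1M,\frac12),(1-\frac1M,1))$ and
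$$
\Xi_t:=\int_0^t\big(\kappa_0(X^\sigma_s)-\kappa_0(X^1_s)\big)dW_s,\qquad t\le T^1.
$$
Then the event $B_M:=\{S^\sigma=T^1,\ -C\le\Xi_{T^1}\le-1\}$ has probability at least $2c/M$.
\end{lem}
\begin{proof}
Write $X=X^\sigma$, $R=X^1$ and $T=T^1$, and continue $X$ and $R$ by reflection after their end times. The time $T$ is the first visit of $W$ to $-1$. Thus $T\le S^\sigma$, with equality if the first letter ends at a time $S_1<T$. All constants below are independent of $M$.

Let $\eta\le\eta'$ be finite stopping times such that $|X|,R\le2$ and $|W-W_\eta|\le\delta$ on $[\eta,\eta']$. We claim that
\begin{equation}\label{short}
\EE\big[(\Xi_{\eta'}-\Xi_\eta)^2\,\big|\,\F_\eta\big]\le C_0\delta.
\end{equation}
Let $U$ be $X$ or $R$. Its drift equals $-W$ whenever it grows, so $|U-U_\eta|\le3\delta$ on $[\eta,\eta']$. Let $F$ be an even $C^1$-function with $F''=2\kappa_0^21_{[-2,2]}$. Then $F'$ is bounded and $F'(0)=0$, and It\^o's formula gives $\EE[\int_\eta^{\eta'}\kappa_0(U)^2dt\,|\,\F_\eta]\le3\delta\sup|F'|$. This proves (\ref{short}).

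{\it Step 1: a deep negative excursion.} Let $\eta_J$ be the minimum of $S_1$ and the first time at which $|X|=1/M$. By scaling, $E_J:=\{X_{\eta_J}=-1/M\}$ has a probability $p>0$ that does not depend on $M$. For $j=J,\dots,2$, on $E_j$, let $\eta_{j-1}$ be the first time after $\eta_j$ at which $X\in\{0,-2^{1-j}\}$, and let $E_{j-1}:=E_j\cap\{X_{\eta_{j-1}}\ne0\}$. Each of these stages succeeds with conditional probability $\frac12$, whatever the past. So $\PP(E_1)=2p/M$. During all stages $-\frac12\le X\le\frac1M$ and the drift of $X$ is at most $\frac1M$, whence $R\le1$. By (\ref{short}),
$$
\EE\big[|\Xi_{\eta_1}|\,\big|\,E_1\big]\le p^{-1}(2C_0/M)^{1/2}+2\sum_{j\ge2}(C_02^{-j})^{1/2}\le C_1.
$$
Thus $E_1\cap\{|\Xi_{\eta_1}|\le2C_1\}$ has probability at least $p/M$. We continue on this event. At time $\eta_1<S_1$ the process $X$ is at its running minimum $-\frac12$. Hence $W$ is at its running minimum too, and $R_{\eta_1}=0$.

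{\it Step 2: lingering.} Put $u_t:=W_t-W_{\eta_1}$. With conditional probability $\frac13$, $u$ reaches $\frac18$ before $-\frac1{16}$, at a time $\eta'$. By (\ref{short}), with conditional probability at least $\frac14$ we have in addition $|\Xi_{\eta'}-\Xi_{\eta_1}|\le C_2$. Let $\eta''$ be the next exit time of $u$ from $(\frac1{16},\frac3{16})$. On $[\eta',\eta'']$ we have $X=u-\frac12$ and $R=u+a$, with an $\F_{\eta'}$-measurable $a\in[0,\frac1{16}]$. The integrand of $\Xi$ is then
$$
g(u)=\log(\tfrac12-u)+\log(u+a),\qquad\mbox{where } |g|\le4 \mbox{ and } \tfrac45\le g'\le16.
$$
By It\^o's formula,
$$
\Xi_{\eta''}-\Xi_{\eta'}=\int_{1/8}^{u_{\eta''}}g(v)\,dv-\frac12\int_{\eta'}^{\eta''}g'(u_t)\,dt.
$$
For any $d>0$ the event $\{d\le\eta''-\eta'\le d+1\}$ has a positive conditional probability that depends only on $d$. On it $\Xi_{\eta''}-\Xi_{\eta'}\in[-8d-9,\,1-2d/5]$.

{\it Step 3: closing the block.} After $\eta''$ the process $X$ reaches $0$ before $-\frac34$ with conditional probability at least $\frac13$. It then needs local time at most $2/M\le\frac12$ to complete the first letter. By (A), negative excursions of depth at least $\frac34$ occur at rate $\frac14\cdot\frac43$ in local time. So with conditional probability at least $\frac13e^{-1/6}>\frac14$ we have $X>-\frac34$ on $[0,S_1]$. In that case $W>-1$ on $[0,S_1]$, and $S^\sigma=T$.

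Since $|W_{\eta''}|<1$, we have $\PP(T-\eta''>K\,|\,\F_{\eta''})\le2K^{-1/2}$. After $\eta''$, both $|X|$ and $R$ are reflected Brownian motions started in $[0,1]$. So the conditional expectation of the quadratic variation of $\Xi$ over $[\eta'',\eta''+K]$ is bounded in terms of $K$ alone. Hence there is $C_3$, independent of $d$, such that $|\Xi_T-\Xi_{\eta''}|\le C_3$ with conditional probability at least $\frac78$. Both requirements of this step hold with conditional probability at least $\frac18$.

Choose $d$ with $2d/5=2C_1+C_2+C_3+2$ and multiply the probabilities of the three steps.
\end{proof}
\begin{prop}\label{large}
There is $\beta_0>1$ such that (H$_\beta$) holds for all $\beta\in(1,\beta_0]$.
\end{prop}
\begin{proof}
We use the exchange of Lemma \ref{gain} at all scales. The pieces of type $\frac12$ that it creates are converted back to type $1$ with Lemma \ref{exchange}.

{\it Step 1: the construction.} Let $\vartheta_1:=1$ and $\vartheta_2:=\frac12$. Take $r$ and an event $G_2$ from Lemma \ref{exchange} with $\gamma=\frac12$ and $\theta=1$. Let $M$ be a large power of two, to be fixed below. For $s\ge0$ put
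$$
G_1:=B_M\cap\{T^1\le s\},\qquad q:=\PP(G_1).
$$
Since $T^1$ has no atoms, there is $s_M<\infty$ for which $q=c/M$. We let $s$ vary in $[0,s_M]$.

Let $r_1,\dots,r_{M+2}$ consist of $M-1$ lengths $\frac1M$ followed by $\frac1{2M},\frac1{3M},\frac1{6M}$, and put $\mu(z):=\sum_jr_j^{1+z}$. If $\re z\ge0$ and $\mu(z)=1$, then $r_j^z=1$ for all $j$. This forces $2^z=3^z=1$ and hence $z=0$. Moreover $H:=-\mu'(0)\in(0,\log 6M]$.

For $i=1,2$ let $\sigma_i$ be the scheme with these lengths and all types equal to $\vartheta_i$. Obtain $\sigma_1'$ from $\sigma_1$ by giving the first letter type $\frac12$. Obtain $\sigma_2'$ from $\sigma_2$ by giving the first $rM$ letters type $1$. Then $G_i$ is an exchange event for $(\vartheta_i,\sigma_i')$.

For a pair $Y=(Y_1,Y_2)$ of blocks of types $\vartheta_1,\vartheta_2$, define $(\Phi Y)_i$ by using the scheme $\sigma_i$ off $G_i$ and $\sigma_i'$ on $G_i$, and inserting into each letter the component of $Y$ of matching type. Again $\Phi$ contracts by the factor $1/M$. Starting from $X:=(X^1,X^{1/2})$, the iterates $\Phi^nX$ converge to a fixed point $Y$.

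On $\HH:=\HH_1\times\HH_{1/2}$ define $Q_z$ by the same rule: $(Q_zf)_i$ is the sum, over the letters of the scheme in use, of $r_j^{1+z}$ times the matching component of $f$ evaluated at $W^j$. Then $Q_z$ is entire, and $Q_z\one=\mu(z)\one$ for $\one:=(1,1)$. With $Z_z$ acting componentwise,
\begin{equation}\label{series}
Z_z(\Phi^nX)-Z_z(X)=\sum_{k<n}Q_z^k\Delta_z,\qquad\Delta_z:=Z_z(\Phi X)-Z_z(X).
\end{equation}
Let $\ell:=(1/\vartheta_1,1/\vartheta_2)=(1,2)$. By Lemma \ref{ito}, $\Delta_z=(Q_0\ell-\ell)/z+\Psi_z$ with $\Psi_z$ regular. The first component of $\Psi_0$ is $1_{G_1}\Xi_{T^1}$. Its second component depends neither on $M$ nor on $s$, because subdivision does not change $X^\sigma$. We rewrite this as
\begin{equation}\label{cobound}
\Delta_z=-\frac{(I-Q_z)\ell}z+h_z,\qquad h_z:=\Psi_z+\frac{(Q_0-Q_z)\ell}z,
\end{equation}
where $h_z$ is regular.

{\it Step 2: inverting $I-Q_z$.} For $f\in\HH$ put
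$$
e(f):=\EE f_1,\qquad f^0:=f-e(f)\one,\qquad\|f\|_*:=\max\big(M^{1/2}\|f_1\|,\|f_2\|\big).
$$
On $\HH^0:=\ker e$ define $N_zf:=(Q_zf)^0$. Let $f\in\HH^0$ with $\|f\|_*\le1$, and let $\re z\ge0$. Write $(Q_zf)_1=1_{G_1^c}\Sigma+1_{G_1}\Sigma'$, where $\Sigma$ and $\Sigma'$ are the sums over $\sigma_1$ and $\sigma_1'$. By (\ref{indep}) we have $\|\Sigma\|\le1/M$ and, treating the first letter separately, $\|\Sigma'\|\le2/M$. Also $\EE\Sigma=0$. Therefore
\begin{equation}\label{first}
\|(Q_zf)_1\|\le\frac3M,\qquad|e(Q_zf)|=\big|\EE[1_{G_1}(\Sigma'-\Sigma)]\big|\le\frac{3\sqrt q}M.
\end{equation}
In $(Q_zf)_2$ the mean of $f_2$ contributes at most $1-r1_{G_2}$ in modulus. So (\ref{gap}) and (\ref{indep}) give $\|(Q_zf)_2\|\le1-r/4+2M^{-1/2}$. For all large $M$, uniformly in $s$ and in $\re z\ge0$, the norm of $N_z$ on $(\HH^0,\|\cdot\|_*)$ is thus at most $1-r/8$.

In the decomposition $\HH=\mathbb{C}\one\oplus\HH^0$ the operator $Q_z$ is triangular with diagonal entries $\mu(z)$ and $N_z$. Hence for $\re z>0$ the series $\sum Q_z^k$ converges, and
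\begin{eqnarray*}
(I-Q_z)^{-1}f&=&(I-N_z)^{-1}f^0+\frac{\pi_z(f)}{1-\mu(z)}\,\one,\\
\pi_z(f)&:=&e(f)+e\big(Q_z(I-N_z)^{-1}f^0\big).
\end{eqnarray*}
Here $(I-N_z)^{-1}$ and $\pi_z$ are regular. The only zero of $1-\mu$ in $\{\re z\ge0\}$ is the simple zero at the origin. By (\ref{cobound}), the limit $D_z$ of (\ref{series}) is therefore such that
\begin{equation}\label{pole}
D_z-\frac{\lambda\one-\ell}z\quad\mbox{is regular, where}\quad\lambda=\lambda(s):=\frac{\pi_0(h_0)}H\in\mathbb{R}.
\end{equation}

{\it Step 3: the value of $\lambda$.} Let $g:=-\frac d{dz}Q_z(0,1)|_{z=0}$. Then $g_1=1_{G_1}M^{-1}\log M$ and $0\le g_2\le\log6M$. Since $\ell=\one+(0,1)$, we have $h_0=H\one+f$ with $f:=\Psi_0+g$, and so
$$
\lambda=1+\pi_0(f)/H.
$$
By (\ref{first}),
$$
|\pi_0(f)-e(f)|\le\frac{24\sqrt q}{rM}\,\|f^0\|_*.
$$
For $s=0$ we have $q=0$ and $e(f)=0$, so $\lambda(0)=1$. For $s=s_M$ we have $q=c/M$. By the definition of $B_M$, $-C1_{G_1}\le f_1\le-\frac121_{G_1}$. Hence $e(f)\le-c/(2M)$ and $\|f^0\|_*=O(\log M)$. Consequently
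$$
\pi_0(f)\le-\frac c{2M}+O(M^{-3/2}\log M).
$$
Fix $M$ so large that this is negative and the bound of Step 2 holds. Then $\lambda(s_M)<1$.

The indicator of $G_1$ is continuous in probability as a function of $s$. So $h_0$ is continuous in $s$, and $Q_0$ and $N_0$ are strongly continuous and uniformly bounded. The Neumann series of $N_0$ converges uniformly in $s$. Thus $\lambda$ is continuous. Choose $\beta_0>1$ with $1/\beta_0\ge\lambda(s_M)$. Given $\beta\in(1,\beta_0]$, there is $s$ with $\lambda(s)=1/\beta$.

{\it Step 4: conclusion.} For this $s$, (\ref{pole}) and Lemma \ref{tauber} show that $Y_1$ and $Y_2$ have the regularity required in Definition \ref{filling}, and that both have total local time $1/\beta$ a.s. Since $Y=\Phi^nY$, each $Y_i$ is a finite concatenation of copies of $Y_1$ and $Y_2$ rescaled by factors at most $M^{-n}$. The argument at the end of the proof of Proposition \ref{transfer} now gives (\ref{skew}) at all times. So $Y_1$ is a $\beta$-filling.
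\end{proof}
\begin{theo}\label{beyond}
Let $x\in\mathbb{R}$ and let $\beta_0>1$ be as in Proposition \ref{large}.
\begin{itemize}
\item[(i)] If $1<|\beta|\le\beta_0$, then all conclusions of Theorem \ref{main} hold, although (\ref{skew}) has no weak solution.
\item[(ii)] Almost surely, for all $|\beta|>12$, no solution of (\ref{skew}) exists beyond the first zero of $x+W$.
\end{itemize}
\end{theo}
\begin{proof}
Part (i) follows from Proposition \ref{large}, Theorem \ref{main} and \cite{hs}. For (ii) we may take $x=0$ and $\beta>0$.

Let $a>0$ be rational, $K\ge1$ an integer and $\varepsilon:=a/K$. Let $t_0:=0$, and let $t_{n+1}$ be the first time after $t_n$ at which $|W-W_{t_n}|=\varepsilon$. A word in $\{0,1\}^{K-1}$ selects $K$ indices as follows. The first is the first $n$ with $W_{t_n}=-\varepsilon$. After a selected index at level $-k\varepsilon$, select the next index at level $-k\varepsilon$ or the next index at level $-(k+1)\varepsilon$, according as the next digit is $0$ or $1$.

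For a fixed word the selected $t_n$ are stopping times. So the $K$ selected durations $(t_{n+1}-t_n)/\varepsilon^2$ are independent, with Laplace transform $1/\cosh\sqrt{2v}$ at $v$. Taking $v=9/2$, we see that their sum is at most $K/3$ with probability at most $(e^{3/2}/\cosh3)^K\le(2e^{-3/2})^K$. Since $4e^{-3/2}<1$, the Borel--Cantelli lemma shows that a.s., for every rational $a$, all large $K$ and every word, the selected steps last at least $K\varepsilon^2/3$ in total.

Fix such a Brownian path, with $L_t(W)>0$ for all $t>0$. Let $Y=W+A$ be a solution on $[0,t]$, $t>0$. Then $A_t>0$, since otherwise $Y=W$ and $L_t(W)=0$. Take a rational $a\in(0,A_t)$ and $K$ so large that $(K+1)\varepsilon\le A_t$. For $0\le k\le K+1$ let $\tau_k$ be the first time at which $A=k\varepsilon$, and define $n_k$ by $t_{n_k}\le\tau_k<t_{n_k+1}$. As $W_{\tau_k}=-k\varepsilon$, we have $W_{t_{n_k}}=-k\varepsilon$, and the $n_k$ increase strictly.

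For $1\le k\le K$ mark all $n\in(n_{k-1},n_k]$ with $W_{t_n}=-k\varepsilon$. For such $n$ the interval $[t_n,t_{n+1})$ lies in $[\tau_{k-1},\tau_{k+1}]$, so $|Y|<2\varepsilon$ on it. At least $K$ indices are marked, and the first $K$ of them are selected by some word. Hence for large $K$
$$
L^{2\varepsilon}_t(Y)\ge\frac1{4\varepsilon}\cdot\frac{K\varepsilon^2}3=\frac a{12}.
$$
Letting $K\to\infty$ and $a\uparrow A_t$ gives $A_t/\beta\ge A_t/12$, that is $\beta\le12$.
\end{proof}

\subsection{Equations with several interfaces}\label{33}
The construction is local in space. Let $(y_k)$ be a finite or countable family of distinct points, let $\alpha_k\in[-1,1]$, and consider
\begin{equation}\label{multi}
Y_t=x+W_t+\sum_k\alpha_kL_t(Y-y_k).
\end{equation}
A solution is a continuous function for which all the local times exist, the series converges and (\ref{multi}) holds at all times.
\begin{cor}\label{several}
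Let $X$ be an adapted continuous semimartingale that solves (\ref{multi}). Let $y_j$ be an isolated point of the family with $\alpha_j\ne0$. Then, almost surely on the event that $X$ visits $y_j$, equation (\ref{multi}) has infinitely many solutions.
\end{cor}
\begin{proof}
We may assume that $y_j=0$ and $\beta:=\alpha_j>0$, and we restart at the first visit of $X$ to zero. Choose $\delta>0$ such that $(-3\delta,3\delta)$ contains no other $y_k$. By pathwise uniqueness, $X=X^\beta$ until the exit from $(-\delta,\delta)$. For $0<a<\delta$ let $E_a$ be the event that the drift reaches $a$ before this exit. Its probability tends to one as $a\downarrow0$.

Consider the scheme of $n$ letters $(a/n,\beta)$. Let $\nu_n$ be the number of letters whose Brownian motion lies in the event of Lemma \ref{twosol} with $\gamma=\beta$. It is binomial with success probability at least $\frac12$. On each of these $\nu_n$ intervals, replace $X$ by either of the two solutions given by that lemma. On $E_a$ the new pieces stay in $(-2\delta,2\delta)$, so the local times at the other points do not change. The pieces have the same endpoints as before, hence also the same total local time at zero. We obtain $2^{\nu_n}$ solutions of (\ref{multi}) on $E_a$. Now let $n\to\infty$ and then $a\downarrow0$.
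\end{proof}
\begin{rem}
If all $|\alpha_k|<1$ and $\sum_k|\alpha_k|<\infty$, then (\ref{multi}) has a pathwise unique strong solution by Le Gall's theorem \cite{lg}. By Corollary \ref{several}, this solution is not path-by-path unique as soon as it visits an isolated interface of nonzero skewness.
\end{rem}

\end{document}
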